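\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\nq}{\mathfrak n_Q}
\newcommand{\sq}{\mathfrak s_Q}
\newcommand{\sr}{\mathfrak s_R}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\codim}{\operatorname{codim}}

\title[Symplectic criteria for path Lie groups]
{Short proofs of the symplectic criteria for path Lie groups of acyclic quivers}
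\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Zheng's classifications of the finite acyclic quivers whose positive or full path Lie group carries a left-invariant symplectic form. For the full path Lie groups, all obstructions other than parity come from one inequality between three path counts, and a single induction constructs the forms. For the positive path Lie groups and their compact quotients, we restate the criterion as two local conditions and write down a form in a Darboux basis. The algebraic arguments are self-contained and work over any field of characteristic different from two.
\end{abstract}
\maketitle

\section{Introduction}

Whether a Lie group carries a left-invariant symplectic form depends only on its Lie algebra. By Nomizu's theorem \cite{Nomizu}, the Lie algebra also decides whether a compact nilmanifold carries any symplectic form at all. Complete answers are known for several families defined by combinatorial data. Pouseele and Tirao \cite{PT} treat the two-step nilpotent Lie algebras of graphs. Mizoguchi and Tamaru \cite{MT} attach a nilpotent Lie algebra to each finite acyclic quiver, and Mizoguchi \cite{Mizoguchi} settles the two-step members of this family. Zheng \cite{Zheng} settles the whole family, together with the solvable algebras obtained by adjoining the trivial paths. Our purpose is to prove these two classifications by simpler means.

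Let $Q$ be a finite acyclic quiver with $n(Q)$ vertices and $m(Q)$ non-trivial paths, and let $L(Q)$ be the greatest length of a path. The \emph{positive path Lie group} is $N_Q=1+\mathbb RQ_{\ge1}$, where $\mathbb RQ_{\ge1}$ is the span of the non-trivial paths in the path algebra $\mathbb RQ$. The \emph{full path Lie group} $S_Q$ is the identity component of the unit group of $\mathbb RQ$.

A vertex $v$ is \emph{internal} if its indegree $d^-(v)$ and outdegree $d^+(v)$ are both positive. An arrow is \emph{active} if both its ends are internal, and \emph{residual} otherwise. We write $m_{uv}$ for the number of active arrows from $u$ to $v$, and call the pair $(u,v)$ active if $m_{uv}>0$. The graph $G_R(Q)$ has the residual arrows as vertices, with an edge $\{a,b\}$ for each path $ab$ formed by two of them.

\begin{maintheorem}[Theorem~\ref{thm:nil} and Theorem~\ref{thm:groups}; {\cite[Theorem 1]{Zheng}}]\label{thm:A}
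There is a left-invariant symplectic form on $N_Q$ exactly when $m(Q)$ is even and either
\begin{enumerate}
\item $L(Q)\le2$, and $d^-(v)d^+(v)\le d^-(v)+d^+(v)$ at all vertices; or
\item $L(Q)=3$, each active pair $(u,v)$ has $d^-(u)=d^+(v)=1$ and $m_{uv}$ even, and no component of $G_R(Q)$ has more edges than vertices.
\end{enumerate}
The same criterion decides, for any cocompact lattice $\Gamma\subset N_Q$, whether $\Gamma\backslash N_Q$ has a symplectic form.
\end{maintheorem}

Let $U(Q)$ be the underlying multigraph of $Q$, in which two parallel arrows form a cycle, and let $U(Q)[I(Q)]$ be its restriction to the set $I(Q)$ of internal vertices. A \emph{fork} is an internal vertex of total degree three in $Q$.

\begin{maintheorem}[Theorem~\ref{thm:full} and Theorem~\ref{thm:groups}; {\cite[Theorem 2]{Zheng}}]\label{thm:B}
There is a left-invariant symplectic form on $S_Q$ exactly when $n(Q)+m(Q)$ is even and
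\begin{enumerate}
\item $U(Q)$ is a forest;
\item no internal vertex has total degree greater than three;
\item each component of $U(Q)[I(Q)]$ contains at most one fork, and each fork has a source or a sink among its neighbors.
\end{enumerate}
\end{maintheorem}

The main simplification concerns Theorem~\ref{thm:B}. The proof in \cite[Section 5]{Zheng} determines all closed two-forms and turns the problem into one about the generic rank of a matrix. It extracts a forest-matching cover from a nonzero exterior product, decomposes the quiver into blocks, and excludes the forbidden blocks by following forced edges of the cover. We replace all these steps by one inequality. If $A$ is closed under predecessors, $B$ is closed under successors, and the two sets of vertices are disjoint and nonempty, then a symplectic form forces
\[
 \#\{\text{paths from $A$ to $B$}\}<\#\{\text{paths in $A$}\}+\#\{\text{paths in $B$}\}.
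\]
Taking the sources and sinks of a component gives (i). Four choices of $(A,B)$, with at most seven vertices each, give (ii) and (iii). For the converse we show that (i)--(iii) are inherited under Zheng's terminal-path reduction. This makes the block decomposition, the normalization by inner automorphisms and the separate recursions for the permitted blocks unnecessary.

For Theorem~\ref{thm:A}, we replace the two cases by two local conditions that apply to every path length. The residual ideal and quotient, the block rank argument, and the appeal to the classification in \cite{PT} then drop out.

Several ingredients come from earlier work, although we prove everything we use except Nomizu's theorem. From \cite{Zheng} we take the test on maximal paths and the skew-symmetric matrix in Lemma~\ref{lem:nilnec}, the closed form attached to parallel active arrows, and the terminal-path reduction with its embedding and block matrix. That reduction is an instance of symplectic reduction by an isotropic ideal \cite{BC}. Pairing an edge of a graph with one of its ends is the construction of \cite{PT}. Our inequality is a dimension count of the kind expressed by the Tits form of a bimodule; see \cite[Section 3]{BDF}. For complementary $A$ and $B$, the ideal spanned by the paths from $A$ to $B$ appears in \cite[Section 6]{Zheng}, where it serves to study isotropic ideals after the classification. Finally, when $U(Q)$ is a forest the path algebra is an incidence algebra, and the largest rank of an exact two-form is governed by the index of a Lie poset algebra. Coll and Mayers \cite{CM} compute this index in height at most two, and Coll \cite{Coll} in arbitrary height. We need no index formula.

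Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:nil} and~\ref{sec:full} prove the two criteria for the Lie algebras. Section~\ref{sec:cons} passes to groups and nilmanifolds, and recovers the recursive, rank and matching versions of the second criterion. We do not revisit the results of \cite{Zheng} on Hamiltonian reduction, Lagrangian subgroups or Lefschetz maps.

\section{Preliminaries}\label{sec:prelim}

We work over a field $\kk$ of characteristic different from two.

\subsection{Quivers and path Lie algebras}
The path algebra $\kk Q$ has the paths of $Q$ as a basis, including a trivial path $e_v$ for each $v$ in the vertex set $Q_0$. The product $xy$ of two paths is their concatenation if $x$ ends where $y$ starts, and is zero otherwise. With the commutator bracket, $\kk Q$ is a Lie algebra $\sq$, and the non-trivial paths span an ideal $\nq$. Thus $\dim\nq=m(Q)$ and $\dim\sq=n(Q)+m(Q)$.

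A \emph{source} has indegree zero and a \emph{sink} has outdegree zero. A \emph{maximal} path is a non-trivial path from a source to a sink. The \emph{inner} vertices of a path are those other than its two ends. We write $u\le v$, and say that $u$ is below $v$, if there is a path from $u$ to $v$. Lower and upper sets refer to this partial order. The \emph{mirror image} of a statement or construction is obtained by reversing all arrows.

\subsection{Closed forms}
For a linear form $\lambda$ on a Lie algebra, put $d\lambda(x,y)=-\lambda([x,y])$, and extend $d$ to the exterior algebra as an antiderivation. Then $d^2=0$, and an alternating two-form $\omega$ is closed if and only if
\begin{equation}\label{eq:closed}
 \omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0
\end{equation}
for all $x,y,z$. It is \emph{symplectic} if in addition its radical $\rad\omega$ is zero, which requires even dimension. In the basis $(p^*)$ dual to the paths,
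\begin{equation}\label{eq:d}
 dp^*=-\sum_{p=xy}x^*\wedge y^*.
\end{equation}
The factors $x,y$ run over all paths in the case of $\sq$, and over non-trivial paths in the case of $\nq$.

Both necessity proofs rest on the following observation.

\begin{lemma}\label{lem:count}
Let $\omega$ be an alternating form on a finite-dimensional space $V$. If subspaces $X,Y$ satisfy $\omega(X,Y)=0$ and $X\cap\rad\omega=0$, then $\dim X\le\codim Y$.
\end{lemma}
\begin{proof}
The map $x\mapsto\omega(x,\cdot)$ embeds $X$ in $(V/Y)^*$.
\end{proof}

\section{Symplectic structures on \texorpdfstring{$\nq$}{nQ}}\label{sec:nil}

We show that, apart from parity, the existence of a symplectic form on $\nq$ is decided by two local conditions.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item Every vertex satisfies $d^-(v)d^+(v)\le d^-(v)+d^+(v)$.
\item Every active pair $(u,v)$ has $d^-(u)=d^+(v)=1$ and $m_{uv}$ even.
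\end{enumerate}

Let $r^-_v$ and $r^+_v$ count the residual arrows entering and leaving an internal vertex $v$. A residual arrow has at most one internal end. Hence the components of $G_R(Q)$ that contain an edge are complete bipartite graphs, with parts of sizes $r^-_v$ and $r^+_v$, one for each internal $v$ with $r^-_vr^+_v>0$.

\begin{lemma}\label{lem:local}
Conditions \textup{(N1)} and \textup{(N2)} both hold if and only if $Q$ satisfies \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:A}. They imply $L(Q)\le3$ and $r^-_vr^+_v\le r^-_v+r^+_v$ for all internal $v$.
\end{lemma}
\begin{proof}
A path of length four contains active pairs $(u,v)$ and $(v,w)$, and (N2) would give $1=d^-(v)\ge m_{uv}\ge2$. So (N2) forces $L(Q)\le3$. It is vacuous when $L(Q)\le2$.

It remains to check that, given (N2), the inequality in (N1) at an internal vertex $v$ is equivalent to $r^-_vr^+_v\le r^-_v+r^+_v$. If $v$ belongs to an active pair, both hold because $d^-(v)=1$ or $d^+(v)=1$. Otherwise $r^\pm_v=d^\pm(v)$.
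\end{proof}

\begin{lemma}\label{lem:nilnec}
If $\nq$ has a symplectic form $\omega$, then \textup{(N1)} and \textup{(N2)} hold.
\end{lemma}
\begin{proof}
A maximal path $p$ is central in $\nq$. By \eqref{eq:closed} it is orthogonal to all brackets, hence to all paths of length at least two. Cut $p=xy$ at an inner vertex $v$. For every arrow $b$ we have $bx=yb=0$, so \eqref{eq:closed} reads
\begin{equation}\label{eq:cut}
 \omega(xy,b)=\omega(xb,y)+\omega(by,x).
\end{equation}
The right side is zero unless $v$ is an end of $b$. Thus $p$ is orthogonal to every path except possibly the arrows that meet all inner vertices of $p$. An arrow has only two ends and $p\notin\rad\omega$, so $L(Q)\le3$.

At least $d^-(v)d^+(v)$ maximal paths pass through an internal vertex $v$, and only $d^-(v)+d^+(v)$ arrows meet $v$. Lemma~\ref{lem:count} gives (N1).

Let $b_1,\dots,b_m$ be the arrows of an active pair $(u,v)$. The $d^-(u)\,m\,d^+(v)$ paths of the form $ab_ic$ are maximal, and they are orthogonal to all paths other than the $b_j$. By Lemma~\ref{lem:count}, the arrows $a$ and $c$ are unique. Moreover, the square matrix $D_{ij}=\omega(ab_ic,b_j)$ is invertible, since $\omega$ is nondegenerate. Applying \eqref{eq:cut} at $u$ and at $v$ gives
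\[
 D_{ij}=\omega(ab_j,b_ic),\qquad D_{ji}=\omega(b_ic,ab_j).
\]
So $D$ is skew-symmetric, and $m$ is even.
\end{proof}

\begin{theorem}\label{thm:nil}
The Lie algebra $\nq$ has a symplectic form if and only if $m(Q)$ is even and \textup{(N1)} and \textup{(N2)} hold.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:nilnec}. For sufficiency we construct a closed form $\sum\pm p^*\wedge q^*$ in which every non-trivial path occurs exactly once. Such a form is nondegenerate.

\emph{Paths containing an active arrow.} Let $(u,v)$ be active, let $a$ be the arrow entering $u$, and let $c$ be the arrow leaving $v$. As $L(Q)\le3$, the arrow $a$ starts at a source and $c$ ends at a sink. The paths containing an arrow $b$ from $u$ to $v$ are therefore $b,ab,bc,abc$, and they contain no other active arrow. Divide the $m_{uv}$ arrows into pairs $\{b,b'\}$, and put
\[
 \tau(b,b')=(abc)^*\wedge b'^*+(ab')^*\wedge(bc)^*.
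\]
In $d\tau(b,b')$ the two terms containing $a^*$ cancel, and \eqref{eq:d} gives
\[
 d\tau(b,b')=(ab)^*\wedge b'^*\wedge c^*+(ab')^*\wedge b^*\wedge c^*.
\]
This is symmetric in $b$ and $b'$. So $\tau(b,b')-\tau(b',b)$ is closed, and it uses each of the eight paths containing $b$ or $b'$ once.

\emph{Other paths of length at least two.} These are the paths $ab$ with $a$ and $b$ residual. By \eqref{eq:d}, both $(ab)^*\wedge a^*$ and $(ab)^*\wedge b^*$ are closed. It is enough to assign to each such path one of its two arrows, with no arrow used twice. Since a residual arrow has at most one internal end, this can be done separately at each middle vertex $v$. By Lemma~\ref{lem:local}, $(r^-_v-1)(r^+_v-1)\le1$. If $r^-_v=1$, assign $b$ to $ab$. If $r^-_v>1$ and $r^+_v=1$, assign $a$. In the remaining case $r^-_v=r^+_v=2$, use
\[
 a_1b_1\mapsto a_1,\qquad a_1b_2\mapsto b_2,\qquad
 a_2b_2\mapsto a_2,\qquad a_2b_1\mapsto b_1.
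\]

\emph{Unused paths.} Only arrows remain, and their number is even because $m(Q)$ is even. Divide them into pairs $\{a,b\}$ and take the closed forms $a^*\wedge b^*$.

The sum of all the chosen forms is symplectic.
\end{proof}

\section{Symplectic structures on \texorpdfstring{$\sq$}{sQ}}\label{sec:full}

Call $Q$ \emph{admissible} if it satisfies (i)--(iii) of Theorem~\ref{thm:B}. This property is unchanged when all arrows are reversed. We first deduce admissibility from a count of paths, and then construct forms on admissible quivers by induction.

For $A,B\subseteq Q_0$, let $\pi(A,B)$ be the number of paths that start in $A$ and end in $B$, trivial paths included. Put $\pi(A)=\pi(A,A)$. If $A$ is a lower set, $\pi(A)$ counts all paths ending in $A$. If $B$ is an upper set, $\pi(B)$ counts all paths starting in $B$. We say that $Q$ satisfies the \emph{path inequality} if
\begin{equation}\label{eq:ineq}
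 \pi(A,B)<\pi(A)+\pi(B)
\end{equation}
whenever $A$ is a lower set, $B$ is an upper set, and they are disjoint and nonempty.

\begin{lemma}\label{lem:ineq}
If $\sq$ has a closed two-form $\omega$ with $\nq\cap\rad\omega=0$, then $Q$ satisfies the path inequality.
\end{lemma}
\begin{proof}
Let $X\subseteq\nq$ be spanned by the paths from $A$ to $B$. Let $Y$ be spanned by the unit $1=\sum_ve_v$ and the paths that neither end in $A$ nor start in $B$. The unit is independent of these paths, so
\[
 \dim X=\pi(A,B),\qquad \codim Y=\pi(A)+\pi(B)-1.
\]
Put $e=\sum_{v\in A}e_v$. Let $x\in X$, and let $y$ be one of the listed generators of $Y$. Then $[x,y]=0$, $[e,x]=x$, and $[e,y]=\epsilon y$ with $\epsilon\in\{0,1\}$. Equation \eqref{eq:closed} for $(e,x,y)$ becomes $(1+\epsilon)\,\omega(x,y)=0$. Hence $\omega(X,Y)=0$, and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{lemma}\label{lem:forest}
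If $Q$ satisfies the path inequality, then $U(Q)$ is a forest.
\end{lemma}
\begin{proof}
Consider a connected component with $k\ge1$ arrows and $i$ internal vertices. Let $A$ be its set of sources and $B$ its set of sinks. Select one outgoing arrow at each internal vertex. Extend each of the $k-i$ other arrows to a maximal path, going backwards arbitrarily and forwards along selected arrows. The arrow is the last unselected one on its path, so these paths are distinct. Therefore
\[
 k-i\le\pi(A,B)<\pi(A)+\pi(B)=|A|+|B|.
\]
The component has fewer arrows than vertices, so it is a tree.
\end{proof}

\begin{lemma}\label{lem:shape}
If $Q$ satisfies the path inequality, then $Q$ is admissible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:forest}, two vertices are joined by at most one path, and different arrows at a vertex lead to disjoint sets of vertices. If at least $k$ vertices are $\le v$, we can discard maximal ones until a lower set $A_k(v)$ with exactly $k$ elements remains. Define upper sets $B_k(v)$ of vertices $\ge v$ in the same way. For $k=1,2,3$, these sets contain at most $1,3,6$ paths, respectively. Also, $\pi$ is subadditive on unions of lower sets and on unions of upper sets.

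Consider the following configurations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An internal vertex lies above two sources and below two sinks.
\item An internal vertex $v$ lies below three sinks.
\item There are arrows $u\to v$, $v\to w$, $v\to w'$ among four distinct internal vertices.
\item There are internal vertices $x<y$, and arrows $x\to x'$ and $y'\to y$ that do not lie on the path from $x$ to $y$.
\end{enumerate}
Each one violates \eqref{eq:ineq} for the sets in the table, where all unions are disjoint.
\begin{center}
\begin{tabular}{cllccc}
\toprule
 & $A$ & $B$ & $\pi(A)\le$ & $\pi(B)\le$ & $\pi(A,B)\ge$\\
\midrule
(a) & the two sources & the two sinks & $2$ & $2$ & $2\cdot2$\\
(b) & $A_2(v)$ & the three sinks & $3$ & $3$ & $2\cdot3$\\
(c) & $A_3(v)$ & $B_2(w)\cup B_2(w')$ & $6$ & $3+3$ & $3\cdot4$\\
(d) & $A_2(x)\cup A_1(y')$ & $B_2(y)\cup B_1(x')$ & $3+1$ & $3+1$ & $2\cdot3+1\cdot2$\\
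\bottomrule
\end{tabular}
\end{center}
In (a)--(c), all of $A$ lies below all of $B$. In (d), $A_2(x)$ lies below all of $B$, and $A_1(y')$ lies below $B_2(y)$. So none of these configurations occurs, and by symmetry neither do their mirror images.

By (a) and (b), an internal vertex is comparable with at most three sources and sinks in total. Its arrows lead to different ones, so its degree is at most three. By (c), every fork has a neighbor that is not internal.

Suppose that a component of $U(Q)[I(Q)]$ contains two forks, and choose two at minimal distance. The vertices between them have $d^-=d^+=1$, so the forks are the ends $x<y$ of a directed path. If $d^+(y)=2$, then $x$ is comparable with four sources and sinks: two through $y$, and one through each of the other two arrows at $x$. Hence $d^-(y)=2$, and symmetrically $d^+(x)=2$. This is configuration (d), a contradiction.
\end{proof}

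For the converse we use the reduction of \cite[Definition 5.18]{Zheng}.

\begin{definition}\label{def:red}
A maximal path $P=a_1\cdots a_\ell$ from $s$ to $t$ is \emph{terminal} if all its vertices other than $s$ have indegree one. An \emph{exit} of $P$ is an arrow, not on $P$, that starts at an inner vertex of $P$. The acyclic quiver $R=R_P(Q)$ is obtained by deleting $t$, $a_1$ and $a_\ell$, and adding, for each exit $b$, a new arrow $b'$ from $s$ to the end of $b$. A \emph{reduction} is this operation or its mirror image.
\end{definition}

\begin{lemma}\label{lem:induct}
An admissible quiver with at least one arrow has a reduction. Every reduction of an admissible quiver is admissible.
\end{lemma}
\begin{proof}
A fork of indegree two lies below exactly one sink, because no other fork lies above it. Mark that sink. Likewise, mark the unique source below each fork of outdegree two. A forest with an edge has more leaves than vertices of degree three, so some leaf $t$ is unmarked. By symmetry we may assume that $t$ is a sink. Then every internal vertex below $t$ has indegree one, so a maximal path ending at $t$ is terminal.

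Now let $P$ be any terminal path, and put $R=R_P(Q)$. Sources and sinks of $Q$ other than $t$ remain sources and sinks in $R$, and new arrows start at the source $s$. Hence $U(R)[I(R)]$ is a subgraph of $U(Q)[I(Q)]$. Vertices outside $P$ keep all their arrows, so forks outside $P$ keep a neighboring source or sink. The inner vertices of $P$ include at most one fork, so $P$ has at most one exit. If it has none, $R$ is admissible.

Suppose that the exit is $w\to z$. Deleting $a_1$ disconnects $s$ from $z$, so $U(R)$ is still a forest after the arrow $s\to z$ is added. Only $z$ increases in degree. If $z$ is a sink, no new fork arises, and $w$ is still adjacent to the sink $z$. If $z$ is internal, it has degree two in $Q$, and the source or sink adjacent to $w$ must be $s$ or $t$. Then $w$ loses an arrow and ceases to be a fork, while $z$ takes its place and is adjacent to the source $s$. In both cases $R$ is admissible.
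\end{proof}

Call a two-form on $\sq$ \emph{standard} if it equals $\beta+d\lambda$, where $\beta$ is a linear combination of the forms $e_u^*\wedge e_v^*$ and $\lambda$ is the sum of the $p^*$ over some set of non-trivial paths. Standard forms are closed, since $de_v^*=0$. Reversing all arrows changes the sign of the bracket, and $-(\beta-d\lambda)$ is again standard. So the existence of a standard symplectic form is invariant under reversal.

\begin{lemma}\label{lem:lift}
Let $R$ be a reduction of $Q$. Then $\dim\sq-\dim\sr$ is even. If $\sr$ has a standard symplectic form, so does $\sq$.
\end{lemma}
\begin{proof}
We may assume $R=R_P(Q)$. List the factorizations of $P$ as $P=r_iq_i$ for $0\le i\le\ell$, where $r_i$ has length $i$. Thus $r_0=e_s$, $q_\ell=e_t$ and $r_\ell=q_0=P$.

A new arrow $b'$ can occur in a path $p$ of $R$ only as its first arrow. Replacing it by the path $r_ib$ from $s$ through $b$ turns $p$ into a path $\hat p$ of $Q$; if $p$ has no new arrow, put $\hat p=p$. In $Q$, the paths ending at $t$ are the $q_i$. A path containing $a_1$ either is some $r_i$ or begins with exactly one of the paths $r_ib$. Hence $p\mapsto\hat p$ is a bijection onto the paths of $Q$ other than $q_0,\dots,q_\ell,r_1,\dots,r_{\ell-1}$. In particular, $\dim\sq=\dim\sr+2\ell$. The bijection preserves ends and concatenation, and no $\hat p$ meets $t$. We therefore obtain an algebra embedding $\iota\colon\kk R\to\kk Q$ by setting
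\[
 \iota(e_s)=e_s+e_t,\qquad \iota(p)=\hat p\quad(p\ne e_s).
\]

Let $\omega_R$ be a standard symplectic form on $\sr$. Replacing each $p^*$ in its expression by $\hat p^*$ gives a standard form $\omega'$ on $\sq$ with $\iota^*\omega'=\omega_R$. The paths $q_0,\dots,q_{\ell-1}$ span an ideal on which every $\hat p^*$ vanishes, so they lie in $\rad\omega'$. On the other hand, by \eqref{eq:d},
\[
 dP^*=q_0^*\wedge(e_s^*-e_t^*)+\sum_{0<i<\ell}q_i^*\wedge r_i^*,
\]
and $\iota(\sr)$ lies in the radical of this form. Take as a basis of $\sq$ the paths $q_0,\dots,q_{\ell-1}$, then the elements $\iota(p)$, then the paths $r_0,\dots,r_{\ell-1}$. In this basis the standard form $\omega'+dP^*$ has matrix
\[
 \begin{pmatrix}0&0&I_\ell\\0&\Omega_R&*\\-I_\ell&*&*\end{pmatrix},
\]
where $\Omega_R$ is the matrix of $\omega_R$. This matrix is invertible.
\end{proof}

\begin{theorem}\label{thm:full}
The Lie algebra $\sq$ has a symplectic form if and only if $n(Q)+m(Q)$ is even and $Q$ is admissible. In that case the form can be chosen standard.
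\end{theorem}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:ineq} and~\ref{lem:shape}. For sufficiency we use induction on $n(Q)$. If $Q$ has no arrows, divide its vertices into pairs $\{u,v\}$ and take the sum of the forms $e_u^*\wedge e_v^*$. Otherwise Lemma~\ref{lem:induct} gives an admissible reduction $R$ with one vertex fewer. By Lemma~\ref{lem:lift}, $\dim\sr$ is even, and the standard symplectic form on $\sr$ given by induction yields one on $\sq$.
\end{proof}

\section{Geometric and further algebraic consequences}\label{sec:cons}

We now pass to Lie groups. For $\kk=\mathbb R$, the groups $N_Q$ and $S_Q$ have Lie algebras $\nq$ and $\sq$, and $N_Q$ is simply connected and nilpotent. Nomizu's theorem \cite{Nomizu} states that, for a cocompact lattice $\Gamma$ in a simply connected nilpotent Lie group $N$, the complex of left-invariant forms computes the de Rham cohomology of $\Gamma\backslash N$. Its use below is classical; see \cite{BG}.

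\begin{theorem}\label{thm:groups}
The group $N_Q$, respectively $S_Q$, has a left-invariant symplectic form if and only if $\nq$, respectively $\sq$, has a symplectic form. A quotient $M=\Gamma\backslash N_Q$ by a cocompact lattice has a symplectic form if and only if $\nq$ does.
\end{theorem}
\begin{proof}
Evaluation at the identity identifies left-invariant forms with forms on the Lie algebra, and it respects $d$ and nondegeneracy. Left-invariant forms on $N_Q$ descend to $M$. Conversely, let $\eta$ be a symplectic form on $M$, with $\dim M=2k$. By Nomizu's theorem, $\eta$ is cohomologous to a form induced by a closed two-form $\omega$ on $\nq$. Then $\int_M\omega^k=\int_M\eta^k\ne0$, so $\omega^k\ne0$ and $\omega$ is nondegenerate.
\end{proof}

Together with Lemma~\ref{lem:local} and Theorems~\ref{thm:nil} and~\ref{thm:full}, this completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

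The same lemmas give the other versions of the criterion for $\sq$ found in \cite{Zheng}. The first is the recursive criterion \cite[Theorem 5.26]{Zheng}.

\begin{proposition}\label{prop:recursive}
Perform reductions on $Q$, in any order, until reaching a quiver $Q_\infty$ that has none. Then $\sq$ has a symplectic form if and only if $Q_\infty$ consists of an even number of isolated vertices.
\end{proposition}
\begin{proof}
If $\sq$ has a symplectic form, then $Q$ is admissible. By Lemma~\ref{lem:induct}, $Q_\infty$ is admissible and has no arrows. By Lemma~\ref{lem:lift}, its number of vertices is even. The converse follows by applying Lemma~\ref{lem:lift} repeatedly.
\end{proof}

In characteristic zero, conditions (iii) and (iv) below are the full row rank condition and the forest-matching cover condition of \cite[Theorem 5.24]{Zheng}.

\begin{proposition}\label{prop:equiv}
The following conditions on $Q$ are equivalent.
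\begin{enumerate}
\item $Q$ is admissible.
\item $Q$ satisfies the path inequality.
\item Some $\lambda\in\sq^*$ satisfies $\nq\cap\rad d\lambda=0$.
\item The non-trivial paths can be divided into pairs $\{x,y\}$ with $xy\ne0$ and a set $T$ whose members, viewed as edges between their ends, form a forest.
\end{enumerate}
When they hold, $\lambda$ can be chosen with values $0$ and $1$ on paths.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:ineq} and~\ref{lem:shape} give (iii)$\Rightarrow$(ii)$\Rightarrow$(i). For (i)$\Rightarrow$(iii), we may add an isolated vertex, which affects neither condition, and so assume that $\dim\sq$ is even. Theorem~\ref{thm:full} gives a standard symplectic form $\beta+d\lambda$. Since $\nq\subseteq\rad\beta$, this $\lambda$ is as required.

For (i)$\Rightarrow$(iv), use induction and Lemma~\ref{lem:induct}. Transport a division for $R_P(Q)$ by $p\mapsto\hat p$, add the pairs $\{r_i,q_i\}$ for $0<i<\ell$, and put $P$ into $T$, where it is the only edge at $t$.

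For (iv)$\Rightarrow$(ii), at most $|A|+|B|-1$ paths from $A$ to $B$ belong to $T$. Each of the others is paired with a non-trivial path that ends in $A$ or starts in $B$, and there are $\pi(A)+\pi(B)-|A|-|B|$ such paths. Adding the two bounds gives \eqref{eq:ineq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
O.~Baues and V.~Cort\'es, \emph{Symplectic Lie groups}, Ast\'erisque \textbf{379} (2016); arXiv:1307.1629.

\bibitem{BDF}
V.~Bekkert, Yu.~Drozd and V.~Futorny, \emph{Tilting, deformations and representations of linear groups over Euclidean algebras}, arXiv:0810.2037.

\bibitem{BG}
C.~Benson and C.~S.~Gordon, \emph{K\"ahler and symplectic structures on nilmanifolds}, Topology \textbf{27} (1988), 513--518.

\bibitem{Coll}
V.~E.~Coll, Jr., \emph{A combinatorial index formula for type A Lie poset algebras of arbitrary height}, arXiv:2612.02891.

\bibitem{CM}
V.~E.~Coll, Jr. and N.~W.~Mayers, \emph{The index of Lie poset algebras}, J. Combin. Theory Ser. A \textbf{177} (2021), 105331.

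\bibitem{Mizoguchi}
F.~Mizoguchi, \emph{Two-step nilpotent Lie algebras obtained by quivers and geometric structures}, arXiv:2610.25883.

\bibitem{MT}
F.~Mizoguchi and H.~Tamaru, \emph{Nilpotent Lie algebras obtained by quivers and Ricci solitons}, arXiv:2405.11184.

\bibitem{Nomizu}
K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. (2) \textbf{59} (1954), 531--538.

\bibitem{PT}
H.~Pouseele and P.~Tirao, \emph{Compact symplectic nilmanifolds associated with graphs}, J. Pure Appl. Algebra \textbf{213} (2009), 1788--1794.

\bibitem{Zheng}
Y.~Zheng, \emph{Symplectic Lie groups and nilmanifolds associated with acyclic quivers}, arXiv:2610.23794.

\end{thebibliography}

\end{document}
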